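\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\hspace{.3em}{\tiny$\blacksquare$}\hspace{.3em}}

\title{Cusped manifolds can be recovered from the scattering matrices of their covers}
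\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract:}
Consider a hyperbolic manifold of finite volume with toral cusps that is arithmetic or has dimension at most~$3$. We show that every compactly supported perturbation of it is determined up to isometry by the scattering matrices of its finite covers. The perturbation may alter the topology, the metric, and the potential, and it is subject to no curvature condition. Earlier reconstructions from a cusp rely on exponentially growing solutions, whereas we use only constant terms of Eisenstein series.
\\[.35em]
\textsf{\textbf{inverse scattering}}\sep
\textsf{\textbf{Eisenstein series}}\sep
\textsf{\textbf{towers of finite covers}}
\\[.15em]
\textsf{\textbf{MSC Primary: 58J50}}\sep
\textsf{\textbf{MSC Secondary: 35R30, 58J53, 11F72}}
}

\vspace{1.5em}

\noindent
\textbf{Zelditch} showed in~\cite{zelditch} that a surface with cusps is not determined by its scattering matrix. This sets finite volume apart from the asymptotically hyperbolic case, in which S\'a Barreto~\cite{sa-barreto} recovered the metric from scattering data. A cusp contributes only one scattering channel, so the data consist of finitely many functions of one variable. Positive results therefore restrict the metric or enlarge the data. M\"uller~\cite{mueller-1992} proved that eigenvalues and resonances determine a surface of constant curvature up to finitely many possibilities. Guedes Bonthonneau--Lefeuvre~\cite{bonthonneau-lefeuvre} obtained local rigidity results for the marked length spectrum in negative curvature. Isozaki--Kurylev--Lassas~\cite{ikl-surfaces,ikl-orbifolds} treat arbitrary metrics, but they replace the scattering matrix by an infinite matrix that records solutions of exponential growth in a cusp. Such solutions do not occur in the spectral decomposition of the Laplacian.

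A different way to enlarge the data is to include finite covers. For closed manifolds with large fundamental group, Cornelissen--Peyerimhoff~\cite{cornelissen-peyerimhoff} ask whether the spectra of all twisted Laplacians determine the metric. They give a twisted spectral criterion for manifolds that cover a common orbifold. Colbois--Provenzano--Savo~\cite{colbois-provenzano-savo} recover the area and the conformal class of a closed surface from twisted ground states. We settle the corresponding problem for scattering matrices in dimensions~$2$ and~$3$, and for arithmetic manifolds in all dimensions.

Let $M=\Ga\backslash\HS^n$ be a noncompact hyperbolic manifold of finite volume and dimension $n=d+1\ge2$. We assume that its cusp cross sections are tori, which is automatic if $M$ is orientable and $n\le3$. A \emph{perturbation} of~$M$ consists of a connected smooth Riemannian manifold~$N$, a real potential $V\in C_c^\infty(N)$, and a smooth proper map $\pi:N\to M$ that restricts to an isometry from $\pi^{-1}(M\setminus C)$ onto $M\setminus C$ for some compact set~$C$. For example, $N$ can be $M$ with any metric that is unchanged outside a compact set. We write $P=\Delta+V$, where $\Delta\ge0$ is the Laplacian.

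Let $\cC$ be the set of parabolic fixed points of~$\Ga$, and $\Ga_a$ the stabilizer of $a\in\cC$. A \emph{tower} is a decreasing sequence of normal subgroups $\Ga(k)\subseteq\Ga$ of finite index. We call it \emph{separating} if
\begin{gather}
\label{eq:separating}
  \bigcap_k A\,\Ga(k)\,\Ga_b \;=\; A\,\Ga_b
\end{gather}
for all distinct $a,b\in\cC$ and all subgroups $A\subseteq\Ga_a$ of finite index. Write $N(k)$ for the pullback of $\Ga(k)\backslash\HS^n$ to~$N$, and $y_a$ for the height in its cusp~$a$. For large real~$s$, the Eisenstein series $E_b$ is the solution of $PE_b=s(d-s)E_b$ on~$N(k)$ that becomes square integrable after subtracting $y_b^s$ in the cusp~$b$. Its constant term in the cusp~$a$ has the form
\begin{gather*}
  \delta_{ab}\,y_a^s \,+\, S_{N(k)}(s)_{ab}\;y_a^{d-s},
\end{gather*}
and this defines the scattering matrix~$S_{N(k)}(s)$.

\begin{maintheorem}
\label{thm:main}
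Let $N_1$ and $N_2$ be perturbations of~$M$ with potentials $V_1$ and~$V_2$. Assume that along some separating tower we have
\begin{gather}
\label{eq:hypothesis}
  S_{N_1(k)}(s)\;=\;S_{N_2(k)}(s)
  \qquad\text{for all $k$ and all large real $s$.}
\end{gather}
Then there is an isometry $\Phi:N_1\to N_2$ with $V_2\circ\Phi=V_1$, which is a horizontal translation in each cusp.

Separating towers exist if $n\le3$ or if $\Ga$ is arithmetic. If $\Ga\subseteq\mathrm{O}(q,\ZZ)$ for an integral quadratic form~$q$ of signature~$(n,1)$, then the principal congruence subgroups of level~$k!$ form one.
\end{maintheorem}

\begin{mainremark}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item
We deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:fixed-energy} and~\ref{thm:translations}, which reduce it to the Gel'fand inverse problem on a compact manifold. Its second part is Lemma~\ref{la:towers}.
\item
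Scattering matrices continue meromorphically in~$s$; see~\cite{mueller-1983}. Hence it suffices to know~\eqref{eq:hypothesis} on an interval of the physical line $\operatorname{Re}s=d/2$. The proof uses only the entries with $a\ne b$.
\item
For nonarithmetic $\Ga$ in dimension $n\ge4$, the existence of a separating tower remains a hypothesis. It depends on~$M$ alone, not on the perturbations.
\item
We make no claim about closed manifolds, nor about stability.
\end{enumerate}
\end{mainremark}

Three points distinguish our argument from the one in~\cite{ikl-surfaces,ikl-orbifolds}, where all Fourier coefficients in a cusp are part of the data. The first is that we vary the cover. An entry of a scattering matrix is a sum over pairs of horoballs, whose terms Guillemin~\cite{guillemin} related to sojourn times. Along a separating tower each term can be isolated.

The second point is that these terms, although they involve only constant Fourier modes, determine products of all other Fourier coefficients. We translate a horoball at~$b$ by the stabilizer of a third cusp~$a$ and form the Fourier series of its interactions with a horoball at~$c$. Waves that pass through~$a$ cause a singularity of type $|\theta|^{2s-d}$ in this series. Singularities of this kind are familiar from families of characters that close a cusp; see, for instance,~\cite{bruggeman}. For irrational~$s$ the singular term behaves like an independent variable. Differentiating with respect to it yields the product of the Fourier transforms at~$a$ of the two waves emitted by $b$ and~$c$.

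The third point is that such products leave one phase undetermined for each frequency and each energy. As in classical phase retrieval~\cite{walther}, this ambiguity is governed by complex zeros. We exclude them by unique continuation, and then show that the phases come from a translation of the cusp.

\section{Preliminaries}

Throughout, we fix two perturbations $N_1$ and~$N_2$. We omit the index $j\in\{1,2\}$ from statements that apply to each of them.

\subsection{Horoballs}

For $a\in\cC$, choose upper half space coordinates $(x_a,y_a)\in\RR^d\times\RR_{>0}$ that place~$a$ at infinity. We normalize them so that the horoballs $\{y_a\ge\frac12\}$ are permuted by~$\Ga$, are pairwise disjoint, and lie over the part of~$M$ that neither perturbation affects. This normalization has no effect on~\eqref{eq:hypothesis}. Set $H_a=\{y_a>1\}$, and identify its boundary~$\Sigma_a$ with~$\RR^d$ by means of~$x_a$. The group $\Ga_a$ is a lattice of translations of~$\Sigma_a$, and it acts freely on $\cC\setminus\{a\}$.

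Let $\wt N$ be the pullback of $\HS^n$ to~$N$. It is connected. Otherwise $\pi$ would lift to a proper map into a connected cover of~$M$ with several sheets, whose degree mod~$2$ would be $1$ at one preimage of a point high in a cusp and $0$ at the others. We regard the $H_a$ as subsets of~$\wt N$ and $x_a,y_a$ as functions on it. We also need the connected manifolds with boundary
\begin{gather*}
  \Omega_a=\wt N\setminus\{y_a>2\},
  \qquad
  X=\wt N\setminus\bigcup_{a\in\cC}H_a .
\end{gather*}
The quotient $\Ga\backslash X$ is compact, and $\wt N$, $\Omega_a$, and $X$ have bounded geometry. We write $\dist$ for the intrinsic distance of the space under consideration.

The map $\wt N\to\HS^n$ is Lipschitz, and $dx_a$ has hyperbolic norm~$y_a$. Hence there is $\epsilon>0$ such that
\begin{gather}
\label{eq:lipschitz}
  \epsilon\,|x_a(z)-x_a(z')|\;\le\;\dist(z,z')
  \qquad\text{on $\Omega_a$ and on $X$.}
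\end{gather}
If $b\ne a$, then $x_a$ is bounded on~$\Sigma_b$, which lies on a Euclidean sphere in the coordinates at~$a$.

\subsection{Resolvents}

Let $\la_*\le0$ be a lower bound for $V_1$ and~$V_2$. For $\la\in\CC\setminus[\la_*,\infty)$ set $\sigma(\la)=\operatorname{Re}\sqrt{\la_*-\la}>0$. We denote the kernel of $(P-\la)^{-1}$ by
\begin{gather*}
  G\ \text{ on $\wt N$,}\qquad
  T\ \text{ on $\Omega_a$ (Dirichlet conditions),}\qquad
  R\ \text{ on $X$ (Neumann conditions).}
\end{gather*}
We use the following standard properties of $F\in\{G,T,R\}$. The kernel is symmetric, holomorphic in~$\la$, and positive for real $\la<\la_*$. Its singularity on the diagonal is uniformly integrable over hypersurfaces. By finite propagation speed~\cite{cheeger-gromov-taylor}, we have, locally uniformly in~$\la$,
\begin{gather}
\label{eq:decay}
  |F(z,z')|\;\le\;C\,e^{-\sigma(\la)\dist(z,z')/2}
  \qquad\text{if $\dist(z,z')\ge1$.}
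\end{gather}
Distinct horospheres $\Sigma_b$ and $\Sigma_c$ have distance at least $2\log2>1$, and the area of~$\partial X$ in a ball grows at most exponentially with the radius. For sufficiently negative~$\la$, we therefore have
\begin{gather}
\label{eq:schur}
  \sup_z\int_{\partial X}F(z,z')\,e^{\dist(z,z')}\,dz'<\infty,
  \qquad
  \sup_{b\ne c}\int_{\Sigma_b}\int_{\Sigma_c}F\,e^{\dist}<\infty .
\end{gather}
For the second bound, use~\eqref{eq:decay} to majorize the integrand by a decaying exponential~$F_0$ of the distance in~$\wt N$, and unfold:
\begin{gather}
\label{eq:unfolding}
  \sum_{c\in\Ga_b\backslash(\cC\setminus\{b\})}\int_{\Sigma_b}\int_{\Sigma_c}F_0
  \;\le\;
  \int_{\Ga_b\backslash\Sigma_b}\int_{\partial X}F_0\;<\;\infty .
\end{gather}

Write $\la=s(d-s)=d^2/4-\nu^2$ with $s=d/2+\nu$. We call $\la$ \emph{admissible} if $\nu$ is irrational and so large that \eqref{eq:hypothesis}, \eqref{eq:schur}, and~\eqref{eq:unfolding} apply and $\la<\min(\la_*,-n)$.

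For a function $f$ on~$\Sigma_b$, we write $Ff=\int_{\Sigma_b}F(\,\cdot\,,z')f(z')\,dz'$ for its single layer potential, and $F^{cb}f$ for the restriction of~$Ff$ to~$\Sigma_c$. The operators $F^{cb}$ are bounded on~$L^2$. If $\la$ is admissible and $b\ne c$, they map $L^\infty$ to $L^1\cap L^\infty$.

\subsection{Bloch decomposition}
\label{ssec:bloch}

Let $L\subset\RR^d$ be a lattice and $L^*=\{\kappa:\kappa\cdot L\subseteq2\pi\ZZ\}$. For $t\in L^2(\RR^d)$, we set $\wh t(\xi)=\int t(x)e^{-i\xi\cdot x}dx$ and
\begin{gather*}
  t[\theta]=\big(\wh t(\theta+\kappa)\big)_{\kappa\in L^*}\in\ell^2(L^*).
\end{gather*}
Up to a constant, these are the Fourier coefficients of $\sum_{v\in L}t(x+v)e^{-i\theta\cdot(x+v)}$. In particular, $t[\theta]$ is real analytic in~$\theta$ if $t$ decays exponentially.

A bounded operator~$B$ that commutes with~$L$ acts on these vectors by a family of operators~$B[\theta]$. Fourier multipliers act diagonally. If $B$ has a kernel, then $B[\theta]$ corresponds to the operator on $L^2(\RR^d/L)$ with kernel $\sum_vB(x,x'+v)e^{-i\theta\cdot(x-x'-v)}$. By Schur's test, $B[\theta]$ is real analytic in operator norm if the kernel is symmetric and $\sup_x\int|B(x,x')|e^{\epsilon|x-x'|}dx'$ is finite.

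\subsection{The Gel'fand problem}

The next statement rests on the boundary control method of Belishev--Kurylev~\cite{belishev-kurylev}. See~\cite{kkl} for potentials, and~\cite{kklm} for the equivalence of the various forms of boundary data.

\begin{theorem}
\label{thm:gelfand}
Let $Y_1$ and $Y_2$ be compact, connected, smooth Riemannian manifolds with nonempty boundary and with smooth real potentials $V_1$ and~$V_2$. Assume that an isometry $\partial Y_1\to\partial Y_2$ intertwines the Dirichlet-to-Neumann maps of $\Delta+V_j-\la$ for all~$\la$ outside the Dirichlet spectra. Then it extends to an isometry $\Phi:Y_1\to Y_2$ with $V_2\circ\Phi=V_1$.
\end{theorem}

\section{Towers and their scattering matrices}

We first supply the towers in Theorem~\ref{thm:main}. Recall that a nonuniform lattice is arithmetic if, after conjugation, it is commensurable with some~$\mathrm{O}(q,\ZZ)$.

\begin{lemma}
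\label{la:towers}
There is a separating tower if $n\le3$ or if $\Ga$ is arithmetic. If $\Ga\subseteq\mathrm{O}(q,\ZZ)$, its principal congruence subgroups of level~$k!$ form one.
\end{lemma}
\begin{proof}
If all sets $A\Ga_b$ in~\eqref{eq:separating} are closed in the profinite topology of~$\Ga$, then any cofinal tower is separating. Products of two finitely generated subgroups of a free group are closed by~\cite{niblo}. Products of two abelian subgroups of a hyperbolic $3$-manifold group of finite covolume are closed by~\cite{hamilton-wilton-zalesskii}. This settles the case $n\le3$.

Assume that $\Ga\subseteq\mathrm{O}(q,\ZZ)$. Then $a$ and $b$ are rational isotropic lines. Let $U_a$ and $U_b$ be the unipotent radicals of their stabilizers, so that $A$ and $\Ga_b$ are lattices in the vector spaces $U_a(\QQ)$ and~$U_b(\QQ)$. Since $U_a\cap U_b$ is trivial and orbits of unipotent groups on affine varieties are closed, multiplication $U_a\times U_b\to\mathrm{O}(q)$ is a closed immersion over~$\QQ$. By compactness, an element of the left hand side of~\eqref{eq:separating} equals $\alpha\beta$ with $\alpha$ and~$\beta$ in the closures of $A$ and~$\Ga_b$ in~$\mathrm{O}(q,\wh\ZZ)$. As $\alpha\beta$ is rational, so are $\alpha$ and~$\beta$. The rational points in the closure of a lattice are the lattice itself, so $\alpha\in A$ and $\beta\in\Ga_b$.

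For general arithmetic~$\Ga$, put $\Ga'=\Ga\cap\mathrm{O}(q,\ZZ)$. Then $A\Ga_b$ is a finite union of two-sided translates of the closed set $(A\cap\Ga')\Ga'_b$.
\end{proof}

From now on we fix a separating tower for which~\eqref{eq:hypothesis} holds. The next lemma extracts one term from a sum over cusps. We will apply it both to scattering matrices and, in Section~\ref{sec:varying}, to Neumann resolvents.

\begin{lemma}
\label{la:isolation}
Let $a\ne b$, let $A\subseteq\Ga_a$ have finite index, and let $\varphi$ be a summable function on $A\backslash(\cC\setminus\{a\})$. For large~$k$, we have $\Ga(k)_a\subseteq A$ and $a\notin\Ga(k)b$. If $\varphi(b)\ne0$, then for large~$k$ we also have
\begin{gather*}
  \sum_{c\in\Ga(k)_a\backslash\Ga(k)b}\varphi(c)\;\ne\;0 .
\end{gather*}
\end{lemma}
\begin{proof}
By~\eqref{eq:separating}, the sets $A\Ga(k)b$ decrease to~$Ab$. They eventually omit~$a$ and the finitely many $A$-orbits in $\Ga_ab\setminus Ab$, which yields the first two assertions.

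Let $A'$ be the stabilizer in~$A$ of the set~$\Ga(k)b$. Since $\Ga(k)$ is normal and $A$ acts freely, every $A$-orbit in $A\Ga(k)b$ meets $\Ga(k)b$ in exactly $[A':\Ga(k)_a]$ orbits of~$\Ga(k)_a$. The sum in the statement is thus a positive multiple of the sum of~$\varphi$ over $A\backslash A\Ga(k)b$. The latter tends to~$\varphi(b)$ by dominated convergence.
\end{proof}

\begin{lemma}
\label{la:pairs}
If $\la$ is admissible and $a\ne b$, then $K_j(a,b)=\int_{\Sigma_a}\int_{\Sigma_b}G_j$ is independent of~$j$.
\end{lemma}
\begin{proof}
Write $1_c$ for the constant function~$1$ on~$\Sigma_c$. By~\eqref{eq:schur}, the sum $u=\sum_{c\in\Ga(k)b}G1_c$ is bounded, and hence square integrable on~$N(k)$. Add to $2\nu u$ the function that equals $y_b^s-y_b^{d-s}$ on the cusp $\{y_b>1\}$ of~$N(k)$ and vanishes elsewhere. The jumps of the normal derivatives at $y_b=1$ cancel, so the result is~$E_b$. If $a\notin\Ga(k)b$, unfolding gives
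\begin{gather*}
  \operatorname{vol}\big(\Ga(k)_a\backslash\Sigma_a\big)\,S_{N(k)}(s)_{ab}
  \;=\;
  2\nu\sum_{c\in\Ga(k)_a\backslash\Ga(k)b}K(a,c).
\end{gather*}
Now apply Lemma~\ref{la:isolation} to $A=\Ga_a$ and $\varphi=K_1(a,\cdot\,)-K_2(a,\cdot\,)$, which is summable by~\eqref{eq:unfolding}.
\end{proof}

\section{Fixed energy}
\label{sec:fixed}

In this section $\la$ is a fixed admissible number. In the three lemmas we also fix $a\in\cC$, write $L=\Ga_a$, and denote the action of $v\in L$ on functions by~$\tau_v$. The first lemma separates the contribution of the cusp~$a$ to~$G$, which is explicit, from the remainder~$T$, which decays exponentially in~$x_a$.

\begin{lemma}
\label{la:cusp}
There is a bounded real Fourier multiplier $W$ on~$\Sigma_a$, independent of~$j$, such that for all $b,c\in\cC$ we have
\begin{gather}
\label{eq:resolvent-identity}
  G^{cb}\;=\;T^{cb}+T^{ca}\,W\,G^{ab}.
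\end{gather}
For every $\delta>0$, its symbol extends to a bounded holomorphic function on a complex neighborhood of $\{\xi\in\RR^d:|\xi|\ge\delta\}$ of uniform width. Near the origin,
\begin{gather}
\label{eq:singularity}
  W(\xi)=\omega\big(|\xi|^2,|\xi|^{2\nu}\big),
\end{gather}
where $\omega$ is holomorphic near $(0,0)$ and $\partial_2\omega(0,0)\ne0$.
\end{lemma}
\begin{proof}
Set $r=|\xi|$. On $H_a$, the solutions of $(P-\la)u=0$ of frequency~$\xi$ are spanned by $y^{d/2}K_\nu(ry)$ and $y^{d/2}I_\nu(ry)$. The Dirichlet-to-Neumann map of~$H_a$ is therefore the multiplier
\begin{gather}
\label{eq:dtn-horoball}
  D(\xi)=-\frac d2-\frac{rK_\nu'(r)}{K_\nu(r)} .
\end{gather}
Let $D^\circ$ be the corresponding multiplier for the slab $1<y<2$ with Dirichlet conditions at $y=2$. The Wronskian of $I_\nu$ and $K_\nu$ yields
\begin{gather*}
  W(\xi):=D^\circ(\xi)-D(\xi)
  =\frac{K_\nu(2r)}{K_\nu(r)\big(K_\nu(r)I_\nu(2r)-I_\nu(r)K_\nu(2r)\big)} .
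\end{gather*}
This function is analytic for $r>0$ and asymptotic to $2re^{-2r}$ as $r\to\infty$ in $|\arg r|\le\pi/4$, which gives the holomorphic extension.

Near the origin, $D^\circ$ is analytic in~$r^2$. Since $\nu\notin\ZZ$, we have $r^\nu K_\nu(r)=\alpha(r^2)+r^{2\nu}\beta(r^2)$ with entire functions $\alpha$ and~$\beta$ that do not vanish at~$0$. Inserting this into~\eqref{eq:dtn-horoball}, we find~\eqref{eq:singularity} with $\partial_2\omega(0,0)=2\nu\beta(0)/\alpha(0)$.

Finally, let $Q$ be the quadratic form of $P-\la$ on $H^1(\wt N\setminus H_a)$, and let $f\in L^2(\Sigma_b)$. The restriction $u$ of~$Gf$ to $\wt N\setminus H_a$ is characterized by
\begin{gather*}
  Q(u,\phi)+\langle Du,\phi\rangle_{\Sigma_a}=\langle f,\phi\rangle_{\Sigma_b}
  \qquad\text{for all $\phi\in H^1(\wt N\setminus H_a)$.}
\end{gather*}
The restriction of $Tf$ is characterized in the same way with $D^\circ$ in place of~$D$. Adding $\langle Wu,\phi\rangle_{\Sigma_a}$ to both sides proves~\eqref{eq:resolvent-identity}.
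\end{proof}

We call a function on $\RR^d$ \emph{$W$-analytic} if it is real analytic outside~$L^*$ and, near each $\kappa\in L^*$, equals $F(\theta,W(\theta-\kappa))$ for some germ~$F$ that is holomorphic at $(\kappa,W(0))$. The following lemma is the only place where we use that $\nu$ is irrational.

\begin{lemma}
\label{la:independence}
A $W$-analytic function determines each of its germs~$F$. It either vanishes identically or is nonzero almost everywhere.
\end{lemma}
\begin{proof}
Suppose that $F(\theta,W(\theta))=0$ for all small~$\theta$ in a nonempty open cone. Expand
\begin{gather*}
  F\big(\theta,\omega(\theta\cdot\theta,t)\big)=\sum_{l,p\ge0}F_{l,p}(\theta)\,t^p
\end{gather*}
with homogeneous polynomials $F_{l,p}$ of degree~$l$. For a unit vector $\theta_0$ in the cone and small $r>0$, we obtain $\sum F_{l,p}(\theta_0)\,r^{l+2\nu p}=0$. The exponents are pairwise distinct and form a discrete set. Hence all $F_{l,p}$ vanish on the cone, and thus everywhere. By Lemma~\ref{la:cusp}, the map $(\theta,t)\mapsto(\theta,\omega(\theta\cdot\theta,t))$ is locally biholomorphic, so $F=0$. After a translation by~$\kappa$, this proves the first assertion.

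A $W$-analytic function that vanishes on a set of positive measure vanishes on a connected component of $\RR^d\setminus L^*$. If $d\ge2$, there is only one. If $d=1$, we pass from each interval to the adjacent ones by applying the preceding paragraph to a half line.
\end{proof}

Equation~\eqref{eq:resolvent-identity} for $b=c=a$ and its adjoint show that $1-T^{aa}W$ has the bounded inverse $1+G^{aa}W$. Abbreviate $T^{aa}[\theta]$ by~$T[\theta]$. This family is self-adjoint, and it is real analytic by \eqref{eq:lipschitz}, \eqref{eq:schur}, and Section~\ref{ssec:bloch}. The operators $1-T[\theta]W[\theta]$ are norm continuous in~$\theta$ and have uniformly bounded inverses for almost all~$\theta$. They are therefore invertible for all~$\theta$, and $G^{aa}$ is represented by the continuous family
\begin{gather*}
  G[\theta]=\big(1-T[\theta]W[\theta]\big)^{-1}T[\theta].
\end{gather*}
We write $\wh G(\theta+\kappa,\theta+\kappa')$ for its matrix entries. We can now pass from values of~$G$ to products of Fourier transforms.

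\begin{lemma}
\label{la:products}
Let $b,c\ne a$, and let $f_j\in L^\infty(\Sigma_b)$ and $h_j\in L^\infty(\Sigma_c)$. Assume that
\begin{gather}
\label{eq:products-hypothesis}
  \langle G_1\tau_vf_1,h_1\rangle_{\Sigma_c}=\langle G_2\tau_vf_2,h_2\rangle_{\Sigma_c}
  \qquad\text{for all $v\in L$ with $vb\ne c$.}
\end{gather}
Then the Fourier transforms $u_j$ of $G_j^{ab}f_j$ and $w_j$ of $G_j^{ac}h_j$ are $W$-analytic. For all $\xi,\xi'\in\RR^d$ with $\xi-\xi'\in L^*$, the following two expressions are independent of~$j$:
\begin{gather}
\label{eq:first-product}
  u_j(\xi)\,\ov{w_j(\xi)},
\\
\label{eq:second-product}
  \ov{w_j(\xi)}\,\wh G_j(\xi,\xi')\,u_j(\xi')
  +\ov{w_j(\xi')}\,\wh G_j(\xi',\xi)\,u_j(\xi).
\end{gather}
\end{lemma}
\begin{proof}
The functions $p=T^{ab}f$ and $q=T^{ac}h$ decay exponentially by \eqref{eq:lipschitz} and~\eqref{eq:schur}. Truncation and dominated convergence allow us to apply~\eqref{eq:resolvent-identity} to bounded functions, as long as source and target are distinct horospheres. This gives
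\begin{gather}
\label{eq:trace}
  (G^{ab}f)[\theta]=\big(1-T[\theta]W[\theta]\big)^{-1}p[\theta],
\end{gather}
and likewise for~$h$. The right hand side is analytic in $\theta$ and in the entries of~$W[\theta]$. By Lemma~\ref{la:cusp}, the family $W[\theta]$ is analytic, except for its $\kappa$-th entry at $\theta=-\kappa$. Hence $u$ and $w$ are $W$-analytic.

For $vb\ne c$, Equation~\eqref{eq:resolvent-identity} and Plancherel's theorem also give
\begin{gather*}
  \langle G\tau_vf,h\rangle
  =\langle T\tau_vf,h\rangle
  +(2\pi)^{-d}\int_{\RR^d/L^*}e^{-i\theta\cdot v}\,J(\theta,0)\,d\theta,
\end{gather*}
where for small diagonal matrices $z=\operatorname{diag}(z_\kappa)$ of finite support we set
\begin{gather*}
  J(\theta,z)=\Big\langle\big(W[\theta]+z\big)\big(1-T[\theta](W[\theta]+z)\big)^{-1}p[\theta],\;q[\theta]\Big\rangle .
\end{gather*}
We have $\langle T\tau_vf,h\rangle=O(e^{-\epsilon|v|})$ by \eqref{eq:lipschitz} and~\eqref{eq:schur}, and at most one~$v$ satisfies $vb=c$. So~\eqref{eq:products-hypothesis} implies that the periodic function $J_1(\theta,0)-J_2(\theta,0)$ has exponentially decaying Fourier coefficients. It is therefore real analytic on all of~$\RR^d$.

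For a finite sequence $I=(\kappa_1,\ldots,\kappa_l)$ in~$L^*$, put
\begin{gather*}
  \varphi_I(\theta)=\partial_{z_{\kappa_1}}\cdots\partial_{z_{\kappa_l}}(J_1-J_2)(\theta,z)\big|_{z=0}.
\end{gather*}
This function is $W$-analytic. Its germ $F_I(\theta,\zeta)$ at $\theta=-\kappa$ arises by replacing the $\kappa$-th entry of~$W[\theta]$ with the variable~$\zeta$. Since $J$ depends on $W[\theta]$ and~$z$ only through their sum, $\partial_\zeta F_I$ is the germ of~$\varphi_{(I,\kappa)}$ at the same point. If $\varphi_I$ is real analytic on~$\RR^d$, then $F_I$ is independent of~$\zeta$ by the uniqueness in Lemma~\ref{la:independence}. In this case $\varphi_{(I,\kappa)}$ vanishes near~$-\kappa$, and hence everywhere by the same lemma. Starting from the empty sequence, we conclude inductively that $\varphi_I=0$ for all nonempty~$I$.

It remains to compute these derivatives. Suppressing~$\theta$, we have
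\begin{gather*}
  (W+z)\big(1-T(W+z)\big)^{-1}-W(1-TW)^{-1}
  =(1-WT)^{-1}\,z\,\big(1-T(W+z)\big)^{-1}
\end{gather*}
and $1-T(W+z)=(1-TW)(1-Gz)$. Together with~\eqref{eq:trace}, this yields
\begin{gather*}
  J(\theta,z)-J(\theta,0)
  =\Big\langle z\big(1-G[\theta]z\big)^{-1}(G^{ab}f)[\theta],\;(G^{ac}h)[\theta]\Big\rangle .
\end{gather*}
The first and second derivatives at $z=0$ are \eqref{eq:first-product} and~\eqref{eq:second-product}.
\end{proof}

\begin{theorem}
\label{thm:fixed-energy}
For each admissible~$\la$, there is a $\Ga$-equivariant family of Fourier multipliers $m_a$ on~$\Sigma_a$, $a\in\cC$, such that
\begin{gather}
\label{eq:gauge}
  R_2^{ab}\,m_b\;=\;m_a\,R_1^{ab}
  \qquad\text{for all $a,b\in\cC$.}
\end{gather}
Their symbols are continuous and satisfy $|m_a(\xi)|=1$, $m_a(\xi)m_a(-\xi)=1$, and $m_a(0)=1$.
\end{theorem}
\begin{remark}
This statement uses the scattering matrices at only one value of~$s$. We do not know whether one value also suffices for Theorem~\ref{thm:main}.
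\end{remark}
\begin{proof}
We first establish~\eqref{eq:gauge} with $G$ in place of~$R$, applying Lemma~\ref{la:products} three times.

By Lemma~\ref{la:pairs}, we may take $f_j=1_b$ and $h_j=1_c$. The Fourier transform $u_{j,b}$ of $G_j^{ab}1_b$ is positive at~$0$, so it is nonzero almost everywhere by Lemma~\ref{la:independence}. Equation~\eqref{eq:first-product} with $b=c$ shows that $u_{2,b}/u_{1,b}$ has absolute value~$1$. With general~$c$, it shows that this quotient is independent of~$b$. We call it~$m_a$, so that
\begin{gather}
\label{eq:gauge-constant}
  G_2^{ab}1_b=m_a\,G_1^{ab}1_b
  \qquad\text{for all $b\ne a$.}
\end{gather}
This relation characterizes~$m_a$, which gives the equivariance. Since the functions $G_j^{ab}1_b$ are real, we have $m_a(-\xi)=\ov{m_a(\xi)}$.

Call a pair $(f_1,f_2)$ of functions on~$\Sigma_b$ \emph{matched} if $\wh f_1\in L^1\cap L^2$ and $f_2=m_bf_1$. Both functions are then bounded, and $\Ga$ permutes matched pairs. For $c\ne b$, Equation~\eqref{eq:gauge-constant} and the unitarity of~$m_b$ show that $\langle G_jf_j,1_c\rangle=\langle f_j,G_j^{bc}1_c\rangle$ is independent of~$j$. Lemma~\ref{la:products} thus applies to a matched pair~$f_j$ and $h_j=1_c$. From~\eqref{eq:first-product} we obtain $u_2=m_au_1$ almost everywhere. By density,
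\begin{gather}
\label{eq:gauge-G}
  G_2^{ab}\,m_b=m_a\,G_1^{ab}
\end{gather}
whenever $a\ne b$.

To treat $a=b$, we claim that for $b\ne a$ and $\xi\ne\xi'$ the functionals $f_1\mapsto u_1(\xi)$ and $f_1\mapsto u_1(\xi')$ are linearly independent. A relation between them yields a linear combination~$e$ of $e^{-i\xi\cdot x}$ and $e^{-i\xi'\cdot x}$ on~$\Sigma_a$ for which the bounded continuous function $G_1e$ vanishes on~$\Sigma_b$. A bounded solution of $(\Delta-\la)u=0$ on a horoball with zero boundary values is zero. Indeed, since $\la<-n$, the hyperbolic cosine of the distance to a point of~$\HS^n$ is a supersolution that tends to infinity, and the maximum principle applies. So $G_1e$ vanishes on~$H_b$, then on $\wt N\setminus H_a$ by unique continuation, and then on~$H_a$. This forces $e=0$ and proves the claim.

In particular, for every~$\xi$ there is $f_1$ with $u_1(\xi)\ne0$. Since the $u_j$ are continuous, $m_a$ has a continuous representative, and $u_2=m_au_1$ holds everywhere. Equation~\eqref{eq:gauge-constant} gives $m_a(0)=1$.

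By~\eqref{eq:gauge-G}, Lemma~\ref{la:products} now applies to any two matched pairs $f_j$ and~$h_j$. With
\begin{gather*}
  \rho(\xi,\xi')=\ov{m_a(\xi)}\,\wh G_2(\xi,\xi')\,m_a(\xi')-\wh G_1(\xi,\xi'),
\end{gather*}
the invariance of~\eqref{eq:second-product} reads
\begin{gather*}
  \ov{w_1(\xi)}\,\rho(\xi,\xi')\,u_1(\xi')+\ov{w_1(\xi')}\,\rho(\xi',\xi)\,u_1(\xi)=0 .
\end{gather*}
The claim allows us to choose $w_1(\xi)=u_1(\xi')=1$ and, if $\xi\ne\xi'$, also $u_1(\xi)=0$. We find that $\rho=0$. Hence~\eqref{eq:gauge-G} holds for $a=b$ as well.

Finally, we pass from $G$ to~$R$. Let $\Lambda:H^{1/2}(\partial X)\to H^{-1/2}(\partial X)$ be the Dirichlet-to-Neumann map of $P-\la$ on~$X$, and let $D$ act on each horosphere by~\eqref{eq:dtn-horoball}. Since $\la<\la_*$, both $\Lambda$ and $\Lambda+D$ are coercive. Their inverses have the blocks $R^{ab}$ and~$G^{ab}$, respectively. The operator $m=\bigoplus m_a$ is unitary on $H^{\pm1/2}(\partial X)$ and commutes with~$D$. So~\eqref{eq:gauge-G} implies that $\Lambda_2+D=m\Lambda_1m^{-1}+D$, from which~\eqref{eq:gauge} follows.
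\end{proof}

\section{Varying energy}
\label{sec:varying}

We now write $m_a(\xi,\la)$ for the symbols in Theorem~\ref{thm:fixed-energy}. We study them by means of the Fourier transforms
\begin{gather*}
  \wh R^{ab}(\xi,\eta;\la)=\int_{\Sigma_a}\int_{\Sigma_b}R(z,z')\,e^{-i\xi\cdot x_a(z)+i\eta\cdot x_b(z')}\,dz'\,dz,
  \qquad a\ne b .
\end{gather*}
For admissible~$\la$ and real $\xi$ and~$\eta$, Equation~\eqref{eq:gauge} and continuity give
\begin{gather}
\label{eq:gauge-fourier}
  \wh R_2^{ab}(\xi,\eta;\la)\,m_b(\eta,\la)=m_a(\xi,\la)\,\wh R_1^{ab}(\xi,\eta;\la).
\end{gather}
The next lemma rules out complex zeros of~$m_a$, first in~$\la$ and later in~$\xi$.

\begin{lemma}
\label{la:nonvanishing}
The function $\wh R^{ab}$ is holomorphic for $\la\notin[\la_*,\infty)$ and $|\operatorname{Im}\xi|,|\operatorname{Im}\eta|<\epsilon\sigma(\la)/4$. For any such $\xi$ and~$\la$, there is a real~$\eta$ with $\wh R^{ab}(\xi,\eta;\la)\ne0$.
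\end{lemma}
\begin{proof}
Applying~\eqref{eq:lipschitz} at $a$ and at~$b$, we find that $2\dist(z,z')\ge\epsilon(|x_a(z)|+|x_b(z')|)-C$ on $\Sigma_a\times\Sigma_b$. The first assertion then follows from~\eqref{eq:decay}.

By the same estimates, the single layer potential $u=R\,e^{-i\xi\cdot x_a}$ over~$\Sigma_a$ converges. It solves $(P-\la)u=0$ on~$X$, with Neumann data $e^{-i\xi\cdot x_a}$ on~$\Sigma_a$ and $0$ on~$\Sigma_b$. If $\wh R^{ab}(\xi,\eta;\la)$ vanished for all real~$\eta$, then $u$ would have zero Cauchy data on~$\Sigma_b$. Unique continuation would give $u=0$, contrary to its Neumann data on~$\Sigma_a$.
\end{proof}

\begin{lemma}
\label{la:constant}
Outside a countable set of admissible~$\la$, the symbols $m_a(\,\cdot\,,\la)$ do not depend on~$\la$.
\end{lemma}
\begin{proof}
Fix $b\ne a$ and an admissible~$\la_0$. The analytic function $\wh R_1^{ab}(\xi,0;\la_0)$ is positive at $\xi=0$. It is therefore nonzero on a countable dense set of~$\xi$ that define characters of~$\Ga_a$ of finite order. Since $\cC$ is countable and $m_a$ is continuous in~$\xi$, it suffices to treat one such~$\xi$.

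We apply Lemma~\ref{la:isolation} to the kernel $A$ of this character and to $\varphi(c)=\wh R_1^{ac}(\xi,0;\la_0)$. It provides a~$k$ for which the sums
\begin{gather*}
  r_j(\la)=\sum_{c\in\Ga(k)_a\backslash\Ga(k)b}\wh R_j^{ac}(\xi,0;\la)
\end{gather*}
satisfy $r_1(\la_0)\ne0$. Since $m_c(0,\la)=1$, Equation~\eqref{eq:gauge-fourier} gives $r_2(\la)=m_a(\xi,\la)\,r_1(\la)$ for admissible~$\la$.

By unfolding, $r_j(\la)=\langle\mathcal R_j(\la)1_b,e^{i\xi\cdot x_a}\rangle$, where $\mathcal R_j(\la)$ is the Neumann-to-Dirichlet map of the compact manifold $\Ga(k)\backslash X_j$. In particular, $\mu=r_2/r_1$ is meromorphic on all of~$\CC$. It equals $m_a(\xi,\la)$ for admissible~$\la$ outside a discrete set, and hence satisfies
\begin{gather}
\label{eq:reflection}
  \mu(\la)\,\ov{\mu(\ov\la)}=1 .
\end{gather}

We claim that $\mu$ has neither zeros nor poles. By~\eqref{eq:reflection}, it suffices to exclude a nonreal zero~$\la_1$. Multiply the instances of~\eqref{eq:gauge-fourier} for $\eta$ and~$-\eta$, so that $m_b$ cancels. By analytic continuation, we have
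\begin{gather*}
  \wh R_2^{ab}(\xi,\eta;\la)\,\wh R_2^{ab}(\xi,-\eta;\la)
  =\mu(\la)^2\,\wh R_1^{ab}(\xi,\eta;\la)\,\wh R_1^{ab}(\xi,-\eta;\la)
\end{gather*}
on $\CC\setminus[\la_*,\infty)$. At $\la_1$, the left hand side vanishes for all real~$\eta$. Both factors are analytic in~$\eta$, so one of them vanishes identically. This contradicts Lemma~\ref{la:nonvanishing}.

Recall that a function is of bounded type if it is a quotient of bounded holomorphic functions, and that such functions form a field. For nonzero boundary data~$f$, the expansion in Neumann eigenfunctions reads
\begin{gather*}
  \langle\mathcal R_j(\la)f,f\rangle=\sum_l\frac{|\langle f,\phi_l\rangle|^2}{t_l-\la},
  \qquad t_l\ge\la_* .
\end{gather*}
On $\CC\setminus[\la_*,\infty)$ this function omits $(-\infty,0]$. Its square root has positive real part, so it is of bounded type. By polarization, the same holds for $r_1$ and $r_2$, and hence for~$\mu$.

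Thus $\mu(\la_*-w^2)$ is an entire function of~$w$ without zeros, of bounded type on $\operatorname{Re}w>0$, and of absolute value~$1$ on the imaginary axis. By Nevanlinna's factorization it is a constant multiple of~$e^{\beta w}$ with real~$\beta$. It also has absolute value~$1$ on the real axis, so $\beta=0$ and $\mu$ is constant.
\end{proof}

We discard the countably many exceptions in Lemma~\ref{la:constant} from the admissible numbers, and write $m_a(\xi)$ again.

\begin{theorem}
\label{thm:translations}
For each $a\in\cC$ there is $v_a\in\RR^d$ such that $m_a(\xi)=e^{-i\xi\cdot v_a}$. In other words, $m_a$ is a translation of\/~$\Sigma_a$.
\end{theorem}
\begin{remark}
These translations cannot be eliminated. Translating a cusp horizontally changes its identification with the cusp of~$M$, but preserves all constant terms.
\end{remark}
\begin{proof}
Fix $b\ne a$. Given $\xi_0\in\CC^d$, choose an admissible~$\la$ with $|\operatorname{Im}\xi_0|<\epsilon\sigma(\la)/4$. By Lemma~\ref{la:nonvanishing}, there is a real~$\eta$ with $\wh R_1^{ab}(\xi_0,\eta;\la)\ne0$. Equation~\eqref{eq:gauge-fourier} then continues $m_a$ meromorphically to a tube around~$\RR^d$, and this continuation is holomorphic at~$\xi_0$. Hence $m_a$ is entire. It has no zeros, since $m_a(\xi)m_a(-\xi)=1$.

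We next bound its growth. For $f\in L^2(\Sigma_b)$ and $h\in L^2(\Sigma_a)$, the function $\langle R^{ab}f,h\rangle$ of~$\la$ is the Stieltjes transform of the spectral measure of $f$ and~$h$, viewed as elements of the dual of~$H^1(X)$. Since $m_a$ and $m_b$ are independent of~$\la$, Equation~\eqref{eq:gauge} holds for all $\la\notin[\la_*,\infty)$. By Stieltjes inversion, it remains true if we replace the resolvents by
\begin{gather*}
  B_j=\int_\RR\psi(t)\cos\big(t\sqrt{P_j-\la_*}\big)\,dt,
  \qquad\psi\in C_c^\infty(\RR)\text{ even,}
\end{gather*}
where $P_j$ carries Neumann conditions on~$X_j$. The Fourier transforms of such~$\psi$ are dense among even Schwartz functions, and $R_1^{ab}\ne0$. So we can choose $\psi$ with $B_1^{ab}\ne0$.

The kernel of $B_j$ is smooth. By finite propagation speed and~\eqref{eq:lipschitz}, its restriction to $\Sigma_a\times\Sigma_b$ has compact support. The analogue of~\eqref{eq:gauge-fourier} for~$B_j$, at a suitable real~$\eta$, now exhibits $m_a$ as a quotient of entire functions of exponential type. On almost every complex line through~$0$, the function $m_a$ therefore has order at most~$1$ and no zeros. By Hadamard's theorem, the branch of $\log m_a$ that vanishes at~$0$ is linear on these lines, and hence on~$\CC^d$. It is purely imaginary on~$\RR^d$, which proves the theorem.
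\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The translations in Theorem~\ref{thm:translations} are $\Ga$-equivariant. They descend to an isometry~$\iota$ between the boundaries of the compact manifolds $Y_j=\Ga\backslash X_j$. For admissible~$\la$, the Neumann-to-Dirichlet map of~$Y_j$ has the kernel $\sum_{\gamma\in\Ga}R_j(z,\gamma z')$. By~\eqref{eq:gauge}, the isometry~$\iota$ intertwines these maps. Since they are meromorphic in~$\la$, it intertwines their inverses for all~$\la$ outside the Dirichlet spectra.

Theorem~\ref{thm:gelfand} extends $\iota$ to an isometry $\Phi:Y_1\to Y_2$ with $V_2\circ\Phi=V_1$. An isometry preserves boundary normal coordinates, so $\Phi$ is the translation by~$v_a$ on the collar $\frac12\le y_a\le1$. It thus extends by the same formula over each cusp. The remaining assertions are those of Lemma~\ref{la:towers}.
\end{proof}

\renewcommand{\refname}{}
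\begin{thebibliography}{99}
\small

\bibitem{belishev-kurylev}
M.~I. Belishev and Y.~V. Kurylev.
To the reconstruction of a Riemannian manifold via its spectral data (BC-method).
\emph{Comm. Partial Differential Equations} 17 (1992).

\bibitem{bruggeman}
R.~W. Bruggeman.
\emph{Families of automorphic forms}.
Birkh\"auser, 1994.

\bibitem{cheeger-gromov-taylor}
J.~Cheeger, M.~Gromov, and M.~Taylor.
Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.
\emph{J. Differential Geom.} 17 (1982).

\bibitem{colbois-provenzano-savo}
B.~Colbois, L.~Provenzano, and A.~Savo.
Magnetic ground states and the conformal class of a surface.
arXiv:2503.16940.

\bibitem{cornelissen-peyerimhoff}
G.~Cornelissen and N.~Peyerimhoff.
Twisted isospectrality, homological wideness and isometry.
arXiv:2107.00253.

\bibitem{bonthonneau-lefeuvre}
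Y.~Guedes Bonthonneau and T.~Lefeuvre.
Local rigidity of manifolds with hyperbolic cusps II. Nonlinear theory.
\emph{J. \'Ec. polytech. Math.} 10 (2023).

\bibitem{guillemin}
V.~Guillemin.
Sojourn times and asymptotic properties of the scattering matrix.
\emph{Publ. Res. Inst. Math. Sci.} 12, supplement (1977).

\bibitem{hamilton-wilton-zalesskii}
E.~Hamilton, H.~Wilton, and P.~A. Zalesskii.
Separability of double cosets and conjugacy classes in 3-manifold groups.
\emph{J. Lond. Math. Soc. (2)} 87 (2013).

\bibitem{ikl-surfaces}
H.~Isozaki, Y.~Kurylev, and M.~Lassas.
Conic singularities, generalized scattering matrix, and inverse scattering on asymptotically hyperbolic surfaces.
\emph{J. Reine Angew. Math.} 724 (2017).

\bibitem{ikl-orbifolds}
H.~Isozaki, Y.~Kurylev, and M.~Lassas.
Spectral theory and inverse problem on asymptotically hyperbolic orbifolds.
Preprint, 2013.

\bibitem{kkl}
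A.~Katchalov, Y.~Kurylev, and M.~Lassas.
\emph{Inverse boundary spectral problems}.
Chapman \& Hall/CRC, 2001.

\bibitem{kklm}
A.~Katchalov, Y.~Kurylev, M.~Lassas, and N.~Mandache.
Equivalence of time-domain inverse problems and boundary spectral problems.
\emph{Inverse Problems} 20 (2004).

\bibitem{mueller-1983}
W.~M\"uller.
Spectral theory for Riemannian manifolds with cusps and a related trace formula.
\emph{Math. Nachr.} 111 (1983).

\bibitem{mueller-1992}
W.~M\"uller.
Spectral geometry and scattering theory for certain complete surfaces of finite volume.
\emph{Invent. Math.} 109 (1992).

\bibitem{niblo}
G.~A. Niblo.
Separability properties of free groups and surface groups.
\emph{J. Pure Appl. Algebra} 78 (1992).

\bibitem{sa-barreto}
A.~S\'a Barreto.
Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds.
\emph{Duke Math. J.} 129 (2005).

\bibitem{walther}
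A.~Walther.
The question of phase retrieval in optics.
\emph{Optica Acta} 10 (1963).

\bibitem{zelditch}
S.~Zelditch.
Kuznecov sum formulae and Szeg\H{o} limit formulae on manifolds.
\emph{Comm. Partial Differential Equations} 17 (1992).

\end{thebibliography}

\end{document}
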